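# A short proof that positive mixed curvature does not imply the Ferus bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazaikin recently answered a question of Toponogov by constructing, in every even dimension $N\ge4$, a closed manifold fibred by geodesic circles with positive mixed curvature. We give a one-page proof, using a single metric on $S^3\times S^{N-3}$. Its Jacobi fields along the circles are harmonic oscillations of frequencies $1$ and $2$, so the mixed curvature operator has eigenvalues $1$ and $4$. The same method recovers Bazaikin's pinching theorem and settles two problems left open in his paper.

## 1. Introduction

### Known results

Consider a totally geodesic foliation of dimension $p$ and codimension $n$. Its *mixed curvature* $K_{\rm mix}$ is the sectional curvature of planes spanned by a vector tangent to a leaf and a vector normal to it. Ferus [4] proved that if the leaves are complete and $K_{\rm mix}$ is a positive constant, then
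$$p\le\rho(n)-1. \tag{F}$$
Here $\rho(n)-1$ is the maximal number of pointwise independent vector fields on $S^{n-1}$, determined by Adams [1]. It is zero when $n$ is odd.

Toponogov asked whether $K_{\rm mix}>0$ suffices for (F) on a closed manifold. It does if the metric is *bundle-like*, that is, if the normal metric is invariant along the leaves (see [2, Proposition 2.2]). Rovenskii gave local counterexamples near a closed geodesic, including one with curvature operator $\operatorname{diag}(1,\frac14,\dots,\frac14)$; see [6] and the account in [2]. Bazaikin settled the closed case.

We write $R_TU=R(U,T)T$, where $T$ is a unit vector tangent to a leaf and $U$ is normal to it.

**Theorem 1** (Bazaikin [2, Theorems 1.1–1.3]). *For every even $N\ge4$ there is a closed Riemannian $N$-manifold with a one-dimensional totally geodesic foliation such that $K_{\rm mix}>0$. The leaves are closed geodesics forming a smooth circle fibration, and the metric is not bundle-like. Moreover, either of the following can be arranged.*

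*(a) $R_T$ is parallel along the leaves, with a simple eigenvalue $4$ and an eigenvalue $1$ of multiplicity $N-2$.*

*(b) The metric belongs to a family in which $\min K_{\rm mix}/\max K_{\rm mix}\to1$ and, after normalizing $\max K_{\rm mix}=1$, the leaf lengths tend to $2\pi$.*

To my knowledge, [2] contains the only previous proof. It uses a five-parameter family of metrics on $S^{4m-1}\times S^3$. It computes tables of brackets and covariant derivatives, treats the quaternionic horizontal distribution separately, assembles the curvature matrix, and tests it for positivity. Dimensions divisible by four are then reached through fixed point submanifolds. Part (a) requires a further commutator and characteristic polynomial.

### What is new

Section 2 gives a self-contained proof of the main assertion of Theorem 1, together with (a). It has no parameters, no division into cases, no connection table and no positivity test. Its only substantial calculation is a Wronskian at one point.

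From [2] we keep the idea of coupling a Hopf fibration to the contact form of a second sphere. For $N=4$, our metric is a member of Bazaikin's family. We make two changes.

- The circles always lie in an $S^3$ factor, and all the extra dimensions go into the other factor. One formula on $S^3\times S^{N-3}$ then covers every even $N$.
- We prescribe the Jacobi fields and build the metric from them, so the curvature is known in advance.

Section 3 proves (b). Section 4, which is not needed for Theorem 1, proves two results that appear to be new.

For $X$ tangent and $U$ normal to the foliation, put $B_XU=(\nabla_UX)^\perp$. Let $\beta$ be the supremum, over unit $X$, of the operator norm of the symmetric part of $B_X$.

**Theorem 2.** *A totally geodesic foliation of a closed manifold with $\beta^2<\min K_{\rm mix}$ satisfies* (F). *This fails if $<$ is replaced by $\le$.*

This solves [2, Problem 7.1], with optimal constant $c_*=1$. The upper bound $c_*\le1$ is due to Bazaikin, who also left open the existence of counterexamples with $p>1$.

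**Theorem 3.** *For every $p\ge1$, the group $(S^3)^{3p-1}$ has a left-invariant metric and a fibration by totally geodesic $p$-tori with $K_{\rm mix}>0$. The codimension $8p-3$ is odd, so* (F) *fails.*

## 2. Proof of the main theorem and of (a)

A prime denotes the covariant derivative along a curve, and an overdot the ordinary derivative. We start with a standard observation (compare [7]).

**Lemma.** *Let $T$ be a unit vector field whose flow $\varphi_t$ preserves $\theta=\langle T,\cdot\rangle$. Then the orbits of $T$ are geodesics. Along an orbit, the* invariant fields *$J(t)=d\varphi_t(U)$, $U\perp T$, are normal Jacobi fields, and they span $T^\perp$ at every $t$. Any two of them satisfy*
$$\langle J',\tilde J\rangle-\langle J,\tilde J'\rangle=d\theta(J,\tilde J). \tag{1}$$

*Proof.* We have $d\theta(U,V)=\langle\nabla_UT,V\rangle-\langle U,\nabla_VT\rangle$. Since $|T|=1$, Cartan's formula gives
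$$0=\mathcal L_T\theta=d\theta(T,\cdot)=\langle\nabla_TT,\cdot\rangle.$$
So the orbits are geodesics, and $J$, being the variation field of a family of orbits, is a Jacobi field. The isomorphisms $d\varphi_t$ preserve $\ker\theta=T^\perp$. Finally, $[T,J]=0$ gives $J'=\nabla_JT$, and (1) follows. ∎

### The metric

Write $a\cdot b=\operatorname{Re}\sum a_l\bar b_l$ for the Euclidean product of complex vectors. Let $N=2m+2$ with $m\ge1$, and let
$$M=S^3\times S^{2m-1}\subset\mathbb C^2\times\mathbb C^m,\qquad \varphi_t(z,v)=(e^{it}z,v).$$
The orbits are the fibres of the Hopf fibration $M\to S^2\times S^{2m-1}$. Let $T=(iz,0)$ be the generator of $\varphi_t$.

A tangent vector at $(z,v)$ has a unique expression
$$\bigl(\eta\,iz+u\,(-\bar z_2,\bar z_1),\ \ \sigma\,iv+w\bigr),\qquad \eta,\sigma\in\mathbb R,\quad u\in\mathbb C,\quad w\in(\mathbb Cv)^\perp .$$
We regard $\eta,u,\sigma,w$ as one-forms on $M$. The flow preserves $\eta,\sigma,w$, and it multiplies $u=z_1dz_2-z_2dz_1$ by $e^{2it}$.

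Put $\theta=\eta+\sigma$. On its own sphere, each of $\eta,\sigma$ is the restriction of $\sum(x_l\,dy_l-y_l\,dx_l)$, whose differential is $(a,b)\mapsto2\,ia\cdot b$. Hence
$$d\theta(U,\tilde U)=2\,iu\cdot\tilde u+2\,iw\cdot\tilde w, \tag{2}$$
where tildes mark the components of $\tilde U$. Define
$$\boxed{\,g=\theta^2+\tfrac12|u+\sigma|^2+\tfrac12(\operatorname{Re}u)^2+|w|^2.\,} \tag{3}$$
This form is positive definite, since $u+\sigma=0$ and $\operatorname{Re}u=0$ force $u=\sigma=0$.

The field $T$ has $\eta=1$ and $u=\sigma=w=0$. So $|T|=1$ and $\langle T,\cdot\rangle=\theta$. By the Lemma, the Hopf circles are closed geodesics of length $2\pi$.

### The curvature

Fix an orbit. The point $v$ is constant along it. Let $E=\mathbb C\oplus\mathbb R\oplus(\mathbb Cv)^\perp$, with squared norm $|(a,b,c)|^2=\frac12|a|^2+\frac12b^2+|c|^2$. By (3), the map
$$\Phi_t=\bigl(e^{-it}(u+\sigma),\ \operatorname{Re}u,\ e^{it}w\bigr)$$
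is an isometry from the normal space at time $t$ onto $E$. In this orthonormal trivialization, the invariant field $J$ with *initial* components $(u,\sigma,w)$ becomes
$$j(t)=\bigl(e^{it}u+e^{-it}\sigma,\ \operatorname{Re}(e^{2it}u),\ e^{it}w\bigr).$$
Therefore
$$\ddot j=-\Lambda j,\qquad\text{where }\Lambda(a,b,c)=(a,4b,c). \tag{4}$$

We claim that the trivialization is parallel. Let $j,\tilde j$ represent two invariant fields $J,\tilde J$. Since $\Lambda$ is symmetric, the Wronskian
$$W=\langle\dot j,\tilde j\rangle_E-\langle j,\dot{\tilde j}\rangle_E$$
is constant. At $t=0$ we have
$$j=(u+\sigma,\ \operatorname{Re}u,\ w),\qquad \dot j=\bigl(i(u-\sigma),\ -2\operatorname{Im}u,\ iw\bigr).$$
Multiplication by $i$ is skew and $\sigma,\tilde\sigma$ are real, so
$$\begin{aligned}
W&=\tfrac12\bigl[i(u-\sigma)\cdot(\tilde u+\tilde\sigma)+i(u+\sigma)\cdot(\tilde u-\tilde\sigma)\bigr]\\
&\qquad+\bigl[\operatorname{Re}u\operatorname{Im}\tilde u-\operatorname{Im}u\operatorname{Re}\tilde u\bigr]+2\,iw\cdot\tilde w\\
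&=iu\cdot\tilde u+iu\cdot\tilde u+2\,iw\cdot\tilde w .
\end{aligned}$$
By (2) and the invariance of $d\theta$, this equals $d\theta(J,\tilde J)$ for all $t$.

In an orthonormal trivialization, the covariant derivative is $\frac d{dt}+\Omega(t)$ with $\Omega(t)$ skew. Thus (1) reads
$$W+2\langle\Omega j,\tilde j\rangle_E=d\theta(J,\tilde J)=W.$$
The invariant fields span each normal space, so $\Omega=0$, as claimed.

Comparing (4) with the Jacobi equation $J''=-R_TJ$ now gives $R_T=\Lambda$ in a parallel trivialization. Hence
$$1\le K_{\rm mix}\le4,$$
and (a) holds.

Finally, the invariant field with initial components $(u,\sigma,w)=(1,0,0)$ has $|J|^2=\frac12+\frac12\cos^22t$. This is not constant, so $g$ is not bundle-like. This proves the main assertion of Theorem 1, together with (a). ∎

## 3. Proof of (b)

In the setting of the Lemma, identity (1) and the Jacobi equation give
$$2\langle J',\tilde J\rangle=\tfrac d{dt}\langle J,\tilde J\rangle+d\theta(J,\tilde J),\qquad
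\langle R_TJ,J\rangle=|J'|^2-\tfrac12\tfrac{d^2}{dt^2}|J|^2. \tag{5}$$

Keep $M$, $T$ and $\theta$ as in Section 2. For $\varepsilon>0$, put $k=1+\varepsilon^2$ and $r=1/(2\varepsilon)$. Define real one-forms $x,y,s$ and a metric by
$$x+iy=\frac{u+r\sigma}{\sqrt k},\qquad s=\frac{\sigma}{\sqrt k},\qquad g_\varepsilon=\theta^2+x^2+y^2+s^2+|w|^2 .$$
The Lemma applies again, so the circles are geodesics of length $2\pi$.

Along an invariant field, $\dot u=2iu$. Thus $\dot x=-2y$ and $\dot y=2(x-rs)$, while $s$ and $w$ are constant. Together with (2), this gives
$$\begin{aligned}
\tfrac d{dt}\langle J,\tilde J\rangle&=-2r(s\tilde y+y\tilde s),\\
d\theta(J,\tilde J)&=2k\bigl((x-rs)\tilde y-y(\tilde x-r\tilde s)\bigr)+2\,iw\cdot\tilde w .
\end{aligned}$$
The first line shows that $g_\varepsilon$ is not bundle-like, and that $\frac12\frac{d^2}{dt^2}|J|^2=-4rs(x-rs)$. By (5), the $(x,y,s,w)$-components of $J'$ are
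$$\bigl(-ky,\ \ kx-(k+1)rs,\ \ (k-1)ry,\ \ iw\bigr).$$
Using $(k-1)r=\varepsilon/2$ and $(k-1)r^2=1/4$, we obtain
$$\langle R_TJ,J\rangle=k^2x^2+\Bigl(k^2+\frac{\varepsilon^2}4\Bigr)y^2+\frac{k+3}4s^2-\varepsilon(k+2)xs+|w|^2 .$$

As $\varepsilon\to0$, the coefficients tend to those of $x^2+y^2+s^2+|w|^2=|J|^2$. Hence $K_{\rm mix}\to1$ uniformly. After normalization, the leaves have length $2\pi\sqrt{\max K_{\rm mix}(g_\varepsilon)}$, which tends to $2\pi$. ∎

## 4. The two complements

### Proof of Theorem 2

We use the standard Riccati equation for totally geodesic foliations [4, 5]. Along a unit-speed geodesic $\gamma$ in a leaf, the operator $B=B_{\dot\gamma}$ on the normal bundle of the leaf satisfies
$$B'+B^2+R_{\dot\gamma}=0.$$
Thus the normal solutions of $J'=BJ$ are Jacobi fields. They span the normal space at every time, and a nonzero solution never vanishes.

Write $B_X=S_X+A_X$, with $S_X$ symmetric and $A_X$ skew. Fix a point and a basis $X_1,\dots,X_p$ of the tangent space to its leaf. If $A_X$ is invertible for every $X\ne0$, then the maps $U\mapsto A_{X_l}U$ are $p$ pointwise independent vector fields on $S^{n-1}$, and (F) holds. This step is the usual argument from the bundle-like case.

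Otherwise, $A_XU=0$ for some unit vectors $X,U$. Let $\gamma:\mathbb R\to M$ be the geodesic with $\dot\gamma(0)=X$, and solve $J'=BJ$ with $J(0)=U$. For every solution $\tilde J$, the Wronskian
$$\langle J',\tilde J\rangle-\langle J,\tilde J'\rangle=2\langle A_{\dot\gamma}J,\tilde J\rangle$$
is constant and vanishes at $t=0$. Hence $A_{\dot\gamma}J\equiv0$, so $|J'|=|S_{\dot\gamma}J|\le\beta|J|$. It follows that
$$\frac{d^2}{dt^2}|J|\le\frac{|J'|^2-\langle R_{\dot\gamma}J,J\rangle}{|J|}\le(\beta^2-\min K_{\rm mix})\,|J|<0 .$$
A positive function on $\mathbb R$ cannot be strictly concave, so this case does not occur.

For sharpness, take the metric (3). Using $\dot u=2iu$, we find
$$\langle S_TJ,J\rangle=\tfrac12\tfrac d{dt}|J|^2=-\operatorname{Re}(u+\sigma)\operatorname{Im}(u+\sigma).$$
Its absolute value is at most $\frac12|u+\sigma|^2\le|J|^2$, with equality at $(u,\sigma,w)=(i,1,0)$. So $\beta^2=1=\min K_{\rm mix}$, while (F) fails. ∎

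### Proof of Theorem 3

We shrink a bi-invariant metric, in the spirit of Cheeger [3], but we do so transversally to a subgroup.

Let $G$ be a compact Lie group, with an $\operatorname{Ad}$-invariant inner product $U\cdot V$ on $\mathfrak g$. Let $H$ be a closed connected subgroup, and put $\mathfrak m=\mathfrak h^\perp$. Choose a symmetric operator $P$ with $P=I$ on $\mathfrak h$ and $0<P<I$ on $\mathfrak m$. Give $G$ the left-invariant metric $\langle U,V\rangle=PU\cdot V$.

**A sum of squares.** Regard a unit vector $T\in\mathfrak h$ as a left-invariant field. Its flow is right translation by $\exp tT$, which preserves the form $\theta(U)=\langle T,U\rangle=T\cdot U$. By the Lemma its orbits are geodesics. Since $T$ is arbitrary, the fibres of $G\to G/H$ are totally geodesic.

Put $L=-\operatorname{ad}_T$. This operator preserves $\mathfrak m$ and is skew for the invariant product. In the left trivialization, the invariant fields are $J=e^{tL}U$, and
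$$d\theta(U,V)=-T\cdot[U,V]=LU\cdot V.$$
For $U\in\mathfrak m$, put $a=LU$, $b=LPU$ and $c=(I-P)a-b$. All three lie in $\mathfrak m$. At $t=0$, the first formula in (5) and direct differentiation give
$$2PJ'=Pa-b+a=c+2Pa,\qquad \tfrac12\tfrac{d^2}{dt^2}|J|^2=Pa\cdot a-a\cdot b .$$
So $|J'|^2=\frac14P^{-1}c\cdot c+c\cdot a+Pa\cdot a$, and the second formula in (5) becomes
$$\langle R_TU,U\rangle=\tfrac14P^{-1}c\cdot c+(I-P)a\cdot a .$$
This is positive unless $a=b=0$. Writing $Z_T=\ker(\operatorname{ad}_T|_{\mathfrak m})$, we conclude that $K_{\rm mix}>0$ provided that
$$\text{the map } Z_T\to\mathfrak m/Z_T \text{ induced by } P \text{ is injective for every } 0\ne T\in\mathfrak h. \tag{6}$$

**The choice of $G$, $H$ and $P$.** Let $d=3p-1$ and $G=(S^3)^d$. Then $\mathfrak g=\mathbb R^d\oplus\mathbb C^d$, where $\mathbb R^d$ is the Lie algebra of the standard maximal torus. For $T=(T_1,\dots,T_d)\in\mathbb R^d$, the operator $\operatorname{ad}_T$ vanishes on $\mathbb R^d$ and multiplies the $l$-th complex coordinate by $2iT_l$. Take
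$$\mathfrak h=\{(f(1),\dots,f(d)) : f \text{ a real polynomial of degree}<p\}.$$
This is a rational $p$-dimensional subspace of $\mathbb R^d$, so it is the Lie algebra of a closed $p$-torus $H$. We have $\dim\mathfrak m=3d-p=8p-3$.

A nonzero $T\in\mathfrak h$ has at most $p-1$ zero coordinates, and $Z_T$ depends only on which coordinates vanish. So only finitely many subspaces $Z=Z_T$ occur, and each satisfies
$$\dim Z\le(d-p)+2(p-1)=4p-3<\tfrac12\dim\mathfrak m .$$

For each such $Z$, the symmetric operators on $\mathfrak m$ whose induced map $Z\to\mathfrak m/Z$ is not injective form an algebraic subset. This subset is proper, because it omits an orthogonal involution that exchanges $Z$ with a subspace of $Z^\perp$. Finitely many proper algebraic subsets cannot cover the open set $\{0<P<I\}$. Hence some $P$ in this set satisfies (6). ∎
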